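# Sharp gradient comparison on manifolds without a growth condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under a Ricci lower bound, we compare the height and gradient of every positive entire solution of $-\Delta u=f(u)$ with those of a radial model, and we characterize equality. The source is almost increasing and may grow arbitrarily fast. Subcriticality is replaced by a condition on the radial equation. For superlinear sources this condition is also necessary, except possibly at one value of the curvature. We compute that value for all positive sums of powers. In particular, the comparison holds for the Brezis–Nirenberg equation in the optimal range.

## 1. Introduction

Throughout, $(M^n,g)$ is a complete connected manifold without boundary, $n\ge2$, and $u\in C^2(M)$ is positive, with
$$\operatorname{Ric}\ge-(n-1)\kappa g\quad(\kappa\ge0),\qquad -\Delta u=f(u).\tag{1.1}$$
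We always assume that
$$f\in C^1([0,\infty)),\quad f(0)=0,\quad f>0\text{ on }(0,\infty),\quad f(s)\le C_f f(s')\ \text{ for }1\le s\le s'.\tag{1.2}$$
The last condition holds whenever $f$ is nondecreasing near infinity. We write $F(s)=\int_0^sf$ and $p_S=(n+2)/(n-2)$, with $p_S=\infty$ if $n=2$.

### 1.1. Comparison under a radial criterion

Put $S_k(r)=\sinh(\sqrt k r)/\sqrt k$, $S_0(r)=r$ and $h_k=(n-1)S_k'/S_k$. The radial equation on the space form $\mathbb H^n_{-k}$, which is $\mathbb R^n$ for $k=0$, reads
$$U''+h_kU'+f(U)=0.\tag{1.3}$$
A *shell* of height $B>0$ is a solution with $U(r_0)=B$ and $U'(r_0)=0$ for some $r_0\ge0$, taken from $r_0$ up to its first zero. It is *regular* if $r_0=0$. Our criterion concerns (1.3) with $k=\kappa$:

> $(C_\kappa)$ There are $B_0,R_0>0$ such that every shell of height at least $B_0$ vanishes in $(r_0,r_0+R_0)$.

**Theorem 1.1.** *Assume (1.1), (1.2) and $(C_\kappa)$. Then there is a positive entire radial solution $U_H$ on $\mathbb H^n_{-\kappa}$ with largest central value $A$, and*
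$$u\le A,\qquad |\nabla u|\le-U_H'\big(U_H^{-1}(u)\big)\quad\text{on }M.\tag{1.4}$$
*Equality in either bound at one point forces $M\cong\mathbb H^n_{-\kappa}$ and $u=U_H(d(o,\cdot))$ for some $o\in M$.*

Sun [15, Theorem 1.1] proved this conclusion for sums of powers with exponents in $(1,p_S)$. Hao and Wang [9] extended it to nondecreasing sources with subcritical behavior at infinity, and to exponential growth for $n=2$. Han, Sun, Wang and Zhang [8] treated continuous sources with $sf\le\Lambda F$, $\Lambda<p_S+1$. Those two papers also cover the $p$-Laplacian, and [8] needs no monotonicity; we do not address these directions. For $n\ge3$, all three results exclude critical growth.

### 1.2. The curvature threshold

Let $\kappa_*(f)\in[0,\infty]$ be the supremum of those $\kappa$ for which a single constant bounds $u$ for all pairs $(M,u)$ satisfying (1.1). Set $\kappa_*=0$ if there is no such $\kappa$.

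**Theorem 1.2.** *Assume (1.2) and $f(s)/s\to\infty$ as $s\to\infty$.*

1. *If $\kappa<\kappa_*$, then $(C_\kappa)$ holds, and so does the conclusion of Theorem 1.1.*
2. *If $\kappa>\kappa_*$, there are complete rotationally symmetric metrics on $\mathbb R^n$, with sectional curvature at least $-\kappa$, carrying positive solutions with arbitrarily large maxima.*

Thus any universal bound at one curvature level yields the sharp bound and rigidity for every smaller $\kappa$. The theorem leaves the single value $\kappa=\kappa_*$ undecided.

### 1.3. Critical and supercritical powers

**Theorem 1.3.** *Let $f(s)=\lambda s+\sum_{i=1}^m a_is^{q_i}$, where $\lambda\ge0$, $a_i>0$, $a_m=1$ and $1<q_1<\dots<q_m=q$. Let $b\ge0$ be the coefficient of $s^3$. Then $\kappa_*$ is as follows.*

| Case | $\kappa_*$ |
|---|---|
| $q<p_S$ | $\infty$ |
| $q=p_S$, $n\ge4$, $m\ge2$ | $\infty$ |
| $q=p_S$, $n\ge4$, $m=1$ | $4\lambda/(n(n-2))$ |
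| $q=5$, $n=3$, some $q_i\in(3,5)$ | $\infty$ |
| $q=5$, $n=3$, no $q_i\in(3,5)$ | $\lambda+3\pi^2b^2/64$ |
| $q>p_S$ | $4\lambda/(n-1)^2$ |

For example, take $n\ge4$, $\kappa=1$ and $f(s)=\lambda s+s^{p_S}$. The sharp comparison holds throughout the range $n(n-2)/4<\lambda\le(n-1)^2/4$ in which Mancini and Sandeep [12] found a ground state. No boundedness or energy assumption is made on $u$. For $\lambda\le n(n-2)/4$ there is no bound even on $\mathbb H^n$.

For $n=3$, Dung [7] obtained universal local estimates, without a model comparison, for $s^5+as^{q_1}$ with $3<q_1<5$. The special role of the cubic term goes back to [2, 4]. Rigidity for the pure critical power under $\operatorname{Ric}\ge0$ is proved in [10, 17].

Section 2 treats bounded solutions by the continuation method of [1, 15]. Shells are analogues of the Neumann models of Kröger [11] and Bakry–Qian [3]. The main work is the proof of boundedness in Section 3. Section 4 proves Theorems 1.2 and 1.3.

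## 2. Comparison and rigidity for bounded solutions

We use Laplacian and volume comparison, the Omori–Yau principle, and the following estimates. Their constants depend on $n$ and on upper bounds for $\kappa r^2$ and, in (A), $\Lambda r^2$.

- **(A)** If $\phi\ge0$ and $\Delta\phi\le\Lambda\phi$ weakly on $B_{2r}$, then $(|B_r|^{-1}\int_{B_r}\phi^\gamma)^{1/\gamma}\le C\inf_{B_r}\phi$ for some $\gamma>0$. If $|\Delta\phi|\le\Lambda\phi$, then $\sup_{B_r}\phi\le C\inf_{B_r}\phi$ [14].
- **(B)** $|\nabla\phi|(x)\le C\sup_{B_r(x)}(r^{-1}|\phi|+r|\Delta\phi|)$ [5, 6].
- **(D)** If $M$ is noncompact, $\Lambda\ge0$ and $-\Delta\phi\le\Lambda$ on an open set $\Omega\subset B_r(x)$, then $\sup_\Omega\phi\le\sup_{\partial\Omega}\phi+C\Lambda r^2$.

For (D), add to $\phi$ a multiple of $d(y,\cdot)^{-j}$, where $d(x,y)=2r$ and $j$ is large. Note that (1.1) forces $M$ to be noncompact and, by Omori–Yau, $\inf u=0$.

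Along a positive decreasing solution of (1.3), the flux $-S_k^{n-1}U'$ increases with $r$. The *speed* $p(s)=-U'(U^{-1}(s))$ satisfies
$$p(s)^2+2F(s)\quad\text{is increasing in }s.\tag{2.1}$$
Shells depend continuously on $(k,r_0,B)$. Each one either has a transversal zero or decreases to $0$ at infinity.

**Lemma 2.1.** *For a decreasing solution $U$ of (1.3), evaluate $p$, $f$ and $h=h_k\circ U^{-1}$ at $u$, and put*
$$Q=\tfrac12(|\nabla u|^2-p^2),\qquad \beta=\frac{\frac n{n-1}hp-f}{p^2},\qquad \mathcal T=-\frac{hp}{n-1}g+\beta\,du\otimes du .$$
*Then*
$$\Delta Q-2\beta\langle\nabla u,\nabla Q\rangle+2\beta(hp+2\beta Q)Q=|\nabla^2u-\mathcal T|^2+(\operatorname{Ric}+(n-1)kg)(\nabla u,\nabla u).\tag{2.2}$$
*For a regular shell, the coefficients remain bounded up to its height.*

*Proof.* Write $Q=E-e(u)$, with $E=\frac12|\nabla u|^2+F(u)$ and $e=\frac12p^2+F$. Bochner's formula gives
$$\Delta E=|\nabla^2u|^2-f^2+\operatorname{Ric}(\nabla u,\nabla u),$$
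so $E\in C^2$ by elliptic regularity. Moreover,
$$e'=hp,\qquad e''=hp\beta-(n-1)k,\qquad \nabla^2u(\nabla u,\cdot)=dQ+(hp-f)\,du .$$
Insert these in $\Delta Q=\Delta E-e''|\nabla u|^2+e'f$, and expand $|\nabla^2u-\mathcal T|^2$ using $|\nabla u|^2=p^2+2Q$. This gives (2.2).

For a regular shell, $p=f(B)r/n+O(r^3)$, so $hp$ and $\beta$ are bounded near $r=0$. Thus $e\in C^{1,1}$ up to $B$, and (2.2) holds almost everywhere. ∎

A *barrier* is a piece of a solution of (1.3) that descends from a value $B$ to $0$, and either has $U'<0$ throughout or is a regular shell.

**Lemma 2.2.** *Take a barrier with $k>\kappa$. Let $u$ be a positive solution near a closed set $D\subset M$, with $u\le B$ and $Q\le0$ on $D$. Then $Q<0$ in the interior of $D$. If $\sup_{\partial D}Q<0$ or $\partial D=\emptyset$, then $\sup_DQ<0$.*

*Proof.* Put $\mathcal L=\Delta-2\beta\nabla u\cdot\nabla$. By (2.2), $\mathcal LQ\ge c|\nabla u|^2-C|Q|$. Near an interior zero, the strong maximum principle would give $Q\equiv0$ and hence $\nabla u\equiv0$. This contradicts $f(u)>0$.

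Now suppose $\sup_{\partial D}Q<0=\sup_DQ$. For small $\epsilon>0$, the function $Q+\epsilon(B-u)$ has an interior Omori–Yau sequence. Along it, $|Q|\le\epsilon(B-u)+o(1)$. Since $p(s)^2\ge c(B-s)$, we get
$$\mathcal L\big(Q+\epsilon(B-u)\big)\ge c'(B-u)+\epsilon f(u)-o(1).$$
The right side has positive lower limit, a contradiction. ∎

Consequently, the inequality $\sup_DQ<0$ persists along a continuous family of barriers as long as it persists on $\partial D$. We call this *continuation*.

Assume $(C_\kappa)$ until the end of Section 3. Let $A\le B_0$ be the supremum of the heights of the regular shells that have no zero, with $A=0$ if there are none.

**Lemma 2.3.** *Let $a,\Lambda>0$, $B\ge a$ and $B>A$. For every $k>\kappa$ close to $\kappa$, there is a continuous family of barriers on the heights $[0,a]$ that starts with speed greater than $\Lambda$ and ends on the regular shell of height $B$.*

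*Proof.* First let $k=\kappa$. The shell with $r_0=1$ and large height $B_1$ vanishes before $1+R_0$. By flux monotonicity, its speed on $[0,a]$ is at least $c(B_1-a)$. Decrease $r_0$ to $0$, and then decrease the height to $B$. Every member of this compact family has a transversal zero, and this persists for nearby $k$. ∎

**Proposition 2.4.** *Theorem 1.1 holds if $u$ is bounded.*

*Proof.* Let $a=\sup u$. The gradient is bounded by (B). If $a>A$, continuation to the regular shell of height $a$ gives $\sup Q<0$. But $Q\ge-p(u)^2/2\to0$ as $u\to a$. Hence $0<a\le A$.

The regular shell $U_H$ of height $A$ has no zero, because having a zero is an open condition. Continue to a height $B>A$, let $k\downarrow\kappa$, and then let $B\downarrow A$. This proves (1.4).

In either equality case, $Q$ has a zero. Then (2.2) and the strong maximum principle give $Q\equiv0$ and $\nabla^2u=\mathcal T$. Put $w=U_H^{-1}(u)$ and $y=\int_0^wS_\kappa$. As a function of $u$, $y$ has derivatives $-S_\kappa/p$ and $\beta S_\kappa/p$. Hence $\nabla^2y=(1+\kappa y)g$. Since $|\nabla w|=1$ on $\{w>0\}$, completeness gives a point $o$ with $w(o)=0$. Tashiro's theorem [16] yields $M\cong\mathbb H^n_{-\kappa}$ and $w=d(o,\cdot)$. ∎

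## 3. Boundedness of entire solutions

We compare $u$ with singular radial solutions. At a nearly extremal contact point, $u$ turns out to be almost radial, so a superlevel set has a bounded component. On that component the maximum principle applies with no cutoff error, which is what allows critical growth.

### 3.1. Singular profiles

Put $R=R_0+1$. For $0<\varrho\le R$ and $t>0$, let $V_{\varrho,t}$ solve (1.3) with $k=\kappa$, $V(\varrho)=0$ and $V'(\varrho)=-1/t$. Followed inward, it is either a shell or *singular*, meaning that $V'<0$ on $(0,\varrho]$ and $V(0+)=\infty$. Write $V_t=V_{R,t}$, and let $p_t$ be its speed.

**Lemma 3.1.** *Let $u$ satisfy (1.1). There is $t_*>0$ such that $V_t$ is singular for $t>t_*$ and $V_{t_*}$ is a regular shell. Moreover:*

1. *For $t>t_*$, we have $V_t+|V_t'|\le Cr^{1-n}$, and $rf(V_t)\le C|V_t'|$ wherever $V_t\ge1$.*
2. *As $t\to\infty$, $V_t^{-1}\to0$ and $p_t\to\infty$ locally uniformly on $(0,\infty)$.*
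3. *If $|\nabla u|$ is bounded on $\{u\le1\}$, then $|\nabla u|\le p_t(u)$ there for all large $t$.*

*Proof.* Let $U$ be a shell with a zero, extended by constants on both sides. Then $U(d(z,\cdot))$ is a compactly supported weak subsolution. By the strong maximum principle, the set of $z$ for which it lies below $u$ is open and closed. Since $\inf u=0$, this set is empty. Hence every $V_{\varrho,t}$ rises above $s_0=\min\{1,\min_{\overline B_R(o)}u\}$, where $o$ is any fixed point.

Fix $0<s\le s_0$. If $V_{\varrho,t}$ reaches $s/2$ at a radius at most $\tau$, its speed is at least $s/(2\tau)$ somewhere in $[s/2,s]$. By (2.1), we obtain:

$(*)$ For small $\tau$, such a solution reaches any prescribed height, with speed as large as we wish between $s$ and that height.

As $t\to\infty$, $V_{\varrho,t}\to0$ uniformly for $\tau\le r\le\varrho\le R$. This proves (2). By $(C_\kappa)$, $V_t$ is singular as soon as it exceeds $B_0$, while decreasing, at a radius less than $1$. So the singular parameters form an open set containing all large $t$.

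Suppose $V_t$ were singular for a very small $t$. By (2.1), $V_t\ge B_0$ on $(0,R-\frac12]$. In the model space, center the regular shells of height $B\ge B_0$ at distance $\frac12$ from the pole. They lie below $V_t$ for $B=B_0$, and hence for all $B$ by the strong maximum principle. This is absurd.

Let $(t_*,\infty)$ be the unbounded component of the singular parameters. The first bound in (1) follows from flux monotonicity. It shows that $V_{t_*}$ decreases on all of $(0,R]$, so it is a regular shell. The second bound follows from (1.2) and
$$S_\kappa^{n-1}|V_t'|\ge\int_0^rS_\kappa^{n-1}f(V_t).$$

For (3), let $\Lambda$ bound $|\nabla u|$ on $\{u\le1\}$. Take $\tau$ small and then $t$ large. Follow $V_{\tau,t'}$ as $t'$ increases from a small value to $t$, and then $V_{\varrho,t}$ as $\varrho$ increases to $R$. By $(*)$, every member has speed greater than $\Lambda$ at height $1$. The first member has such speed on all of $[0,1]$. Apply continuation on $\{u\le1\}$ with $k>\kappa$, and let $k\downarrow\kappa$. ∎

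### 3.2. Almost radial behavior near a contact point

Near equality is also propagated by the weak Harnack inequality in [8], and the superharmonic function $G(w)$ used below appears in [9]. Here we need constants that do not depend on $f$.

**Lemma 3.2.** *Given $\Lambda,K\ge4$, there is $\delta\in(0,\frac12)$ with the following property, for every nonnegative $C^1$ source $f$. Let $u$ satisfy (1.1) with $\kappa\le\Lambda$. Let $U\in C^{1,1}([\delta,\ell])$ be nonnegative, where either $\ell=1/\delta$, or $1<\ell<1/\delta$ and $U(\ell)=0$. Assume $U'<0$, $U'(1)=-1$ and*
$$|U''+h_\kappa U'+f(U)|\le\delta|U'|/r,\qquad f(U)\le\Lambda|U'|/r.\tag{3.1}$$
*Let $w=U^{-1}(u)$, truncated to $[\delta,\ell]$. Suppose that $|\nabla w|\le1+\delta$ on $B_{1/\delta}(x_0)$, and that one of the following holds:*

- *(i) $w(x_0)=1$ and $|\nabla w|(x_0)=1$;*
- *(ii) $U(\delta)\le u(x_0)\le U(1)+\Lambda$, $|U'|\le\Lambda$ on $[\delta,1]$, and $f\ge1/\Lambda$ on $[U(1),u(x_0)]$.*

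*Then there is $z\in B_2(x_0)$ such that $|w-d(z,\cdot)|<\frac12$ on $\overline B_K(z)$.*

*Proof.* Consider any sequence of such data with $\delta\to0$. By (3.1), $p=|U'|$ is bounded above and below on compact subsets of $(0,\infty)$. Call a sequence of points $y$ *good* if $d(x_0,y)$ is bounded, $w(y)$ stays in a compact subset of $(0,\infty)$, and $|\nabla w|(y)\to1$.

*Step 1: there is a good point with $w=1$.* Only case (ii) needs proof. Put $m(r)=\min_{\overline B_r(x_0)}u$ and $\bar p=-m'$. Laplacian comparison gives, in the sense of measures,
$$d\bar p\ge(f(m)-h_\kappa(r)\bar p)\,dr.$$
Since $f\ge1/\Lambda$, the function $m$ reaches $U(1)$ at a bounded radius.

Use $W=U^{-1}(m)\le r+o(1)$ as the variable, so that $dW=(\bar p/p)\,dr$. For fixed $\theta>0$, on $\theta\le W\le1$ we have
$$\frac{d}{dW}(p^2-\bar p^2)\le-2h_\kappa(W)p(p-\bar p)+o(1)\le-h_\kappa(W)(p^2-\bar p^2)+o(1).$$
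Hence $1-\bar p^2\le\Lambda^2\theta^{n-1}+o(1)$ as $W\uparrow1$. A minimum point of $u$ on the corresponding sphere has $|\nabla u|\ge\bar p$. As $\theta$ is arbitrary, this point is good.

*Step 2: moving a good point.* Define $e$ by $e'=hp$, with $e=F+\frac12$ at $U(1)$. Near a good point $y$ we have $e=F+\frac12p^2+o(1)$, and (2.2) holds for $Q=E-e(u)$ up to $o(1)$. For a suitable $\epsilon\to0$, the function $\phi=\epsilon-Q$ therefore satisfies, on $B_{w(y)/2}(y)$,
$$\phi>0,\qquad \phi(y)\to0,\qquad \Delta\phi\le C|\nabla\phi|+C\phi.$$
Thus $\Delta\sqrt\phi\le C\sqrt\phi$. By (A), $|\nabla w|\to1$ in normalized measure on $B_{w(y)/4}(y)$.

Flow along $\pm\nabla u$ for a short fixed time. The divergence is bounded, so measure is distorted by a bounded factor. Volume comparison and Fubini's theorem give a trajectory, starting within $o(1)$ of $y$, along which $|\nabla w|\to1$ in mean and at the endpoint. We obtain good points $y^\pm$ with
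$$\pm\big(w(y^\pm)-w(y)\big)=d(y,y^\pm)+o(1)\ge c .$$
Here $c>0$ is uniform while $w(y)$ stays in a compact subset of $(0,\infty)$.

If $U(\ell)=0$, then $w<\ell$ because $u>0$. Iterating upward therefore shows that $\ell\to\infty$. Now iterate downward from the point $y$ of Step 1 and pass to a diagonal sequence. This gives $z$ with $w(z)\to0$ and $d(z,y)\to1$.

*Step 3: comparison with $d_z=d(z,\cdot)$.* On bounded balls, $w\le d_z+o(1)$. Fix a large $L$ and put $G(r)=\int_r^LS_\kappa^{1-n}$. Where $\theta\le w\le L$,
$$\Delta G(w)=G'(w)\Big[\frac fp(1-|\nabla w|^2)+o(1)\Big]\le o(1).$$
Also $\Delta G(d_z)\ge0$ away from $z$.

Given $\epsilon>0$, choose $\theta<\epsilon$ with $\epsilon G(\theta)\ge2$. Set $\zeta=1$ on $B_\theta(z)$, and elsewhere
$$\zeta=\min\big\{1,\ (1+\epsilon)G(\max\{w,\theta\})-G(d_z)\big\}.$$
Then $\zeta=1$ near $\partial B_\theta(z)$. On $B_{L/2}(z)$ we have $\zeta\ge0$ and $\Delta\zeta\le o(1)$, and $\zeta(y)\le C\epsilon$. By (A), $\zeta$ is small in normalized measure on $B_{L/4}(z)$ when $\epsilon$ is small.

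If $d_z-w\ge c>0$ at a point of $B_{L/8}(z)$, the Lipschitz bounds would give $\zeta\ge c'$ on a ball of radius $c'$, with $c'>0$ independent of small $\epsilon$. This contradicts volume comparison. Hence $w-d_z\to0$ uniformly on every ball of fixed radius about $z$, which proves the lemma. ∎

### 3.3. Exclusion of isolated peaks

**Lemma 3.3.** *There are $H,K,\rho_0>0$ such that, if $\rho\le\rho_0$ and $u\le1$ on $\overline B_{K\rho}(z)\setminus B_\rho(z)$, then $u<3H$ on $B_\rho(z)$.*

*Proof.* We choose, in this order, $H\ge B_0$ large, $\theta$ small, $K$ large and $\rho_0$ small. All balls are centered at $z$. Suppose that $a=\max_{\overline B_\rho}u\ge3H$.

*Step 1: a bounded replacement for $u$.* We construct $\eta\in[0,1]$ and a bounded positive function $v$ on $M$, with bounded gradient, such that $-\Delta v=f(v)$ on $\{v<H\}$ and
$$\begin{gathered}v=u+\eta(u-5)-\phi,\qquad |\phi|+\rho|\nabla\phi|\le\theta\eta\quad\text{on }\overline B_\rho,\\ v\le\min\{u,2H\}\quad\text{on }M\setminus B_\rho.\end{gathered}\tag{3.2}$$

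Take a Lipschitz function $\tilde f$ on $\mathbb R$, supported in $[0,2H]$, with $0\le\tilde f\le f$ and $\tilde f=f$ on $[0,H]$. Put
$$\nu=(f-\tilde f)(u)\mathbf 1_{B_\rho}\not\equiv0,\qquad \Omega=B_\rho\cap\{u>2\},$$
and choose $x_*\in\Omega$ with $u(x_*)=5$. On a smooth bounded domain $D\supset\overline B_{K\rho}$, we solve for $(v,\eta)$:
$$-\Delta v=\tilde f(\bar v)+(1+\eta)\nu,\qquad v|_{\partial D}=0,\qquad v(x_*)=5.$$
Here $\bar v=v$ on $\Omega$ and $\bar v=\min\{u,v\}$ elsewhere. With $\bar v$ frozen, the last condition determines $\eta$, because the Green potential of $\nu$ is positive. Since $\tilde f$ is bounded, Schauder's fixed point theorem gives a solution.

Let $\psi=u-v$ and $N=\max_{\overline D\setminus\Omega}\psi^-$. Outside $\overline\Omega$, the function $\psi$ is superharmonic where it is negative, and $\psi>0$ on $\partial D$. So $N$ is attained on $\partial\Omega$.

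On $B_{K\rho}$, the function $\phi=\psi+\eta(u-5)$ satisfies
$$|\Delta\phi|=|\tilde f(u)-\tilde f(\bar v)+\eta\tilde f(u)|\le C_H(|\phi|+|\eta|).$$
We used $|\tilde f(u)-\tilde f(u+\eta(u-5))|\le C_H|\eta|$, which holds because $\tilde f$ is Lipschitz with compact support.

On the annulus, $\phi\ge-N-5|\eta|$. By (D), $\phi\ge-6(N+|\eta|)$ on all of $B_{K\rho}$. Apply (A) and (B) to $\phi+7(N+|\eta|)$. Since $\phi(x_*)=0$, we obtain
$$|\phi|+\rho|\nabla\phi|\le C(n)K^{-1}(N+|\eta|)\quad\text{on }\overline B_\rho.$$
On $\partial\Omega$ we have $\psi=\phi+3\eta$. Hence $N\le4|\eta|$, and the last bound is at most $\theta|\eta|$.

If $\eta<0$, then $N\le(3+\theta)|\eta|$, whereas $\psi\le-(4-\theta)|\eta|$ on $\partial B_\rho$. This is impossible, so $\eta\ge0$. It follows that $N=0$, $\bar v=v$ and $v>0$. On $\partial B_\rho$ we have $0<v\le1-(4-\theta)\eta$, so $\eta\le1$.

Outside $\Omega$, the maximum principle gives $v\le2H$. On the support of $\nu$ we have $v\ge u\ge H$. Let $D$ exhaust $M$ and pass to a limit. The gradient of the limit is bounded by (B).

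*Step 2: the maximal speeds cross.* Put
$$p_u(s)=\max_{B_\rho\cap\{u=s\}}|\nabla u|,\qquad p_v(s)=\sup_{\{v=s\}}|\nabla v|.$$
We find $1<s_2<s_1<H$ such that
$$p_u(s_2)\le p_v(s_2),\qquad p_v(s_1)\le p_u(s_1).\tag{3.3}$$

On $\{v<H\}$, the function $\xi=(1+v)^{-1/n}$ satisfies $\Delta\xi=(n+1)|\nabla\xi|^2/\xi+f_1(\xi)$, with $0\le f_1\in C^1$. For $Z=|\nabla\xi|^2$, Bochner's formula gives
$$\tfrac12\Delta Z\ge Z^2-C_HZ+(n+1)\xi^{-1}\langle\nabla\xi,\nabla Z\rangle.$$
With $\gamma=1+1/n$, the Omori–Yau principle yields, for $1<s<H$,
$$\sup_{\{v\le s\}}\frac{|\nabla v|}{(1+v)^\gamma}\le\max\Big\{C_H,\frac{p_v(s)}{(1+s)^\gamma}\Big\}.\tag{3.4}$$

A path in $\overline B_\rho$ of length at most $2\rho$ joins the maximum point of $u$ to $\partial B_\rho$. So there are $s_2\in[3,4]$ and $s'\in[H-2,H-1]$ with $p_u(s_2),\,p_v(s')\ge1/(2\rho)$.

At a point realizing $p_u(s_2)$, (3.2) gives $v\le s_2$ and $|\nabla v|\ge|\nabla u|$. For small $\rho$, (3.4) now proves the first inequality in (3.3).

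Points outside $B_\rho$ with $v>1$ lie outside $B_{K\rho}$. There (B) gives $|\nabla v|\le C_H/(K\rho)\le1/(4\rho)$. Hence $p_v(s')$ is attained at some $x\in B_\rho$. Put $s_1=u(x)$. By (3.2), $s_1\ge s'/2$ and $s'\ge s_1+\eta(s_1-6)$. For large $H$, (3.2) and (3.4) give
$$p_u(s_1)\ge\frac{1-2\theta\eta}{1+\eta}\,p_v(s'),\qquad p_v(s_1)\le\Big(\frac{1+s_1}{1+s'}\Big)^\gamma p_v(s')\le\frac{p_v(s')}{1+\eta+\eta/(2n)}.$$
For $\theta\le1/(12n)$, this proves the second inequality.

*Step 3: simultaneous continuation.* Follow the family of Lemma 2.3 to the regular shell of height $a>A$. Compare it with $u$ on $D_1=\overline B_\rho\cap\{u\ge s_2\}$ and with $v$ on $D_2=\{v\le s_1\}$. Both defects $Q_u,Q_v$ initially have negative supremum.

Suppose both are nonpositive for some member of the family. The level $s_1$ is interior to $D_1$, so Lemma 2.2 gives $p_u(s_1)<p(s_1)$. By (3.3) and Lemma 2.2, $\sup_{D_2}Q_v<0$. Then $p_u(s_2)\le p_v(s_2)<p(s_2)$, so also $\sup_{D_1}Q_u<0$.

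Thus both strict inequalities persist to the end of the family. But there $Q_u=0$ at the maximum point of $u$, a contradiction. ∎

### 3.4. Choice of the contact point

We use two families of speeds $\hat p_t(s)=p_t(\hat s)$, $t\in I$:

- **(I)** $\hat s=\max\{s,\sigma+(1-\sigma)s\}$ and $I=[T,\infty)$, with $\sigma>0$ small and then $T$ large.
- **(II)** $\hat s=s$ and $I=[t_1,T]$ with $t_1>t_*$, assuming that $|\nabla u|\le p_T(u)$ on $M$.

**Lemma 3.4.** *In both cases, $|\nabla u|<\hat p_t(u)$ on $M$ for every $t\in I$.*

The minimization below plays the role of the doubling lemma in [13] and of the almost maximal point in [17].

*Proof.* *Step 1: the constants.* Let $\hat V_t$ solve $\hat V'=-\hat p_t(\hat V)$ and agree with $V_t$ at heights at least $1$. In case (I), beyond $r_t=V_t^{-1}(1)$,
$$\hat V_t'(r)=V_t'\big(r_t+(1-\sigma)(r-r_t)\big).$$
There $\hat V_t$ solves (1.3) up to an error $C\sigma|\hat V_t'|/r+2\max_{[0,1]}f$. As $t\to\infty$, its zero tends to $0$, and $\hat p_t\to\infty$ uniformly on bounded sets of heights.

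By Lemma 3.1, and by compactness of $I$ in case (II), there is $\Lambda\ge\max\{4,2C_f,\kappa R^2\}$ such that
$$r\max\{f(s),f(\hat s)\}\le\Lambda|\hat V_t'(r)|\quad\text{at }s=\hat V_t(r).\tag{3.5}$$
In case (I), $\Lambda$ is independent of $\sigma$ once $T$ is large.

Let $K$ come from Lemma 3.3, and let $\delta$ come from Lemma 3.2 for $(\Lambda,3K)$. In case (I), choose $\sigma$ and $T$ so that all the profiles satisfy (3.1). In particular, $r\,\partial_r\log|\hat V_t'|$ is bounded in both cases.

Fix $N$ large in terms of $\delta$ and $\Lambda$, and put $\omega(s)=c(1+s)^{1+1/n}$. By Lemma 3.1(1), for small $c$ all the profiles satisfy
$$N\omega<\hat p_t\ \text{ on }[0,1],\qquad Nr\,\omega'(\hat V_t)\le\tfrac14,\qquad Nc\,r^{1+1/n}|\hat V_t'|^{1/n}\le1.\tag{3.6}$$

*Step 2: minimization.* Suppose the lemma fails. Let $X$ be the nonempty closed set of points at which $|\nabla u|\ge\hat p_t(u)$ for some $t\in I$. For $x\in X$, let $t(x)$ be the largest such $t$. This function is upper semicontinuous, and equality holds for $t=t(x)$. Define
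$$P_t=\max\Big\{\omega,\ \inf_{t'\in I,\ t'\ge t}\hat p_{t'}\Big\},\qquad \Theta(t)=\int_0^\infty\frac{ds}{P_t(s)}<\infty.$$
The function $P_t$ is continuous and nondecreasing in $t$.

Fix $o\in M$ and a small $\epsilon>0$, chosen last. By completeness,
$$\Phi(x)=\Theta(t(x))+\epsilon\int_0^{u(x)}\frac{ds}{P_{t(x)}(s)}+\epsilon^2d(o,x)$$
attains its minimum on $X$ at some $x_0$. Write $t_0=t(x_0)$ and $V=\hat V_{t_0}$.

For $L>0$, let $\bar t=t(\bar x)$ be the maximum of $t(\cdot)$ on $X\cap\overline B_L(x_0)$. Then $|\nabla u|\le\inf_{t\ge\bar t}\hat p_t(u)\le P_{\bar t}(u)$ on this ball. The inequality $\Phi(x_0)\le\Phi(\bar x)$ gives
$$0\le\Theta(t_0)-\Theta(\bar t)\le\epsilon^2L+\epsilon\int_{u(x_0)}^{u(\bar x)}\frac{ds}{P_{\bar t}}\le2\epsilon L.\tag{3.7}$$

*Step 3: the scale.* Let $r_0=V^{-1}(u(x_0))$, and let $r_1\ge r_0$ be the first radius with $|V'|\ge N\omega(V)$. Set $r=r_0$ if $r_0\ge\delta r_1$, and $r=r_1$ otherwise. Let $J$ be the part of $[\delta r/2,r/\delta]$ in the domain of $V$.

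On $J$, the speed $|V'|$ is comparable to $|V'(r_1)|$. By (3.6),
$$\omega(V)\le C_\delta\big[\omega(V(r_1))+c(r_1|V'(r_1)|)^{1+1/n}\big]\le2C_\delta|V'(r_1)|/N\le|V'|.$$
Hence $P_{t_0}(V)\le|V'|$ on $J$. Taking $L=r/\delta$ in (3.7), we get
$$\int_J\Big(1-\frac{|V'|}{P_{\bar t}(V)}\Big)_+\le\frac{2\epsilon r}\delta .$$
So for each $r'\in J$ with $r'\ge\delta r$, there is $r''\in[r'-\sqrt\epsilon\,r,r']$ at which $P_{\bar t}(V)\le(1+C_\delta\sqrt\epsilon)|V'|$.

By (2.1), the function $\inf_{t\ge\bar t}\hat p_t(s)^2+2F(\hat s)$ is nondecreasing in $s$. Together with (3.5), this transfers the bound from $r''$ to $r'$. For small $\epsilon$ we obtain
$$|\nabla u|\le(1+\delta)|V'(r')|\quad\text{on }B_{r/\delta}(x_0)\cap\{u=V(r')\}.$$

Divide lengths by $r$ and heights by $r|V'(r)|$. If $r=r_0$, alternative (i) of Lemma 3.2 holds.

Otherwise $|V'|\le N\omega(V)$ on $[r_0,r_1]$, with equality at $r_1$. Integrating this inequality and using (3.6), we find $|V'|\le2|V'(r_1)|$ on this interval. At $r_1$ the height exceeds $1$ and $(|V'|-N\omega(V))'\ge0$. Therefore, at $r_1$,
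$$f(V)\ge\big(h_\kappa-N\omega'(V)\big)|V'|\ge|V'|/(2r_1).$$
By (1.2), alternative (ii) holds.

In either situation Lemma 3.2 provides a center $z$. The set
$$\Omega=B_{3r}(z)\cap\{u>V(2r)\}$$
contains $x_0$, and $u<V(2r)$ on $\overline B_{3Kr}(z)\setminus B_{3r}(z)$. In particular, $u=V(2r)$ on $\partial\Omega$.

*Step 4: the contradiction.* Suppose first that we are in case (II), or that $V(2r)>1$. Then $\hat p_t(u)=p_t(u)$ on $\overline\Omega$. Let $t'\ge t_0$ be the maximum of $t(\cdot)$ on $X\cap\overline\Omega$. The defect $Q$ for $V_{t'}$ is nonpositive on $\overline\Omega$ and has a zero there. By (2.2) and the strong maximum principle, it has a zero $x'\in\partial\Omega$. Thus $t(x')\ge t_0$, and
$$\Phi(x')-\Phi(x_0)\le-\epsilon\int_{V(2r)}^{V(r)}\frac{ds}{P_{t_0}}+5\epsilon^2r\le-\epsilon r+5\epsilon^2r<0.$$
This contradicts minimality.

There remains case (I) with $V(2r)\le1$. For large $T$, the radius $r$ is small and $\hat p_t\ge1$ on $[0,3H]$. Lemma 3.3 gives $u<3H$ on $\Omega$. Then (D) yields
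$$r\le V(r)-V(2r)\le u(x_0)-V(2r)\le C_Hr^2,$$
which is false for large $T$. ∎

*Proof of Theorem 1.1.* Case (I) bounds $|\nabla u|$ on $\{u\le1\}$ and gives $|\nabla u|<p_t(u)$ on $\{u\ge1\}$ for large $t$. By Lemma 3.1(3), the assumption of case (II) holds for large $T$. Hence $|\nabla u|<p_t(u)$ for all $t>t_*$.

Let $B=V_{t_*}(0)$. Letting $t\downarrow t_*$ gives $|\nabla u|\le p_{t_*}(u)$ on $\{u<B\}$. Since $p_{t_*}(B)=0$, every point of $\{u=B\}$ is critical. By Hopf's lemma, $\{u>B\}$ has no boundary. As $\inf u=0$, this set is empty. So $u$ is bounded, and Proposition 2.4 applies. ∎

## 4. The curvature threshold

### 4.1. Necessity of the criterion

For a positive solution of $U''+hU'+f(U)=0$, the function $y=-U'/U$ satisfies
$$y'=y^2-hy+f(U)/U.\tag{4.1}$$
Where $h$ is bounded, $y$ is therefore bounded as long as $U$ stays positive for a further unit distance.

**Proposition 4.1.** *Suppose that $f(s)/s\to\infty$ and that $(C_\kappa)$ fails. For each $k>\kappa$, there are complete rotationally symmetric metrics on $\mathbb R^n$, with sectional curvature at least $-k$, carrying positive solutions with arbitrarily large maxima.*

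*Proof.* Take shells $U_j$ of heights $B_j\ge j$ that start at $r_j$ and are positive on $[r_j,r_j+j)$. By (4.1) and superlinearity, $U_j(r_j+1)\le C$. Since $f>0$, the shells then fall below any given positive height within a bounded distance.

Recenter at $r_j+j/2$. Then $U_j\to0$, and a subsequence of $y_j$ converges to a bounded solution on $\mathbb R$ of
$$y'=y^2-H_0y+f'(0),\qquad H_0=(n-1)\sqrt\kappa.$$
So the quadratic has a largest real root $y_+\ge0$, and $y\le y_+$. Fix $H_1\in(H_0,(n-1)\sqrt k)$ and $\mu>y_+$ with $\mu^2-H_1\mu+f'(0)<0$.

Beyond $r_j+j/2$, replace $S_\kappa$ by a smooth continuation $\varphi$ for which $\varphi''/\varphi$ rises from $\kappa$ to $k$ within unit distance. The new coefficient $h=(n-1)\varphi'/\varphi$ is at least $H_0$, and it is at least $H_1$ after a fixed distance. For large $j$, the modified solution is small at that point and has $y<\mu$. By (4.1), this inequality persists, so the solution remains positive. The conclusion is stable under small changes of the data.

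If $r_j>0$, we close the metric at $r_j$. On $(r_j,r_j+\epsilon]$, prescribe $\varphi'/\varphi=(S_\kappa'/S_\kappa)\circ\chi$, where $\chi'\ge1$, $\chi(r)=r-r_j$ near $r_j$, and $\chi(r)=r$ near $r_j+\epsilon$. Multiply $\varphi$ by a constant so that $\varphi'(r_j)=1$.

Then $\varphi'>0$ and $\varphi''\le k\varphi$, whence $\varphi'^2\le1+k\varphi^2$. Thus $dr^2+\varphi^2g_{\mathbb S^{n-1}}$ is smooth and complete, with sectional curvature at least $-k$. As $\epsilon\to0$, its regular solution of height $B_j$ converges to the modified shell. It is therefore positive for small $\epsilon$. ∎

*Proof of Theorem 1.2.* If $(C_\kappa)$ fails, Proposition 4.1 gives $\kappa_*\le\kappa$. This proves (1). If $\kappa_*<\kappa'<\kappa$, then $(C_{\kappa'})$ fails by Theorem 1.1, and Proposition 4.1 proves (2). ∎

### 4.2. Sums of powers

*Proof of Theorem 1.3.* By Theorems 1.1 and 1.2, it suffices to decide when $(C_\kappa)$ holds. The asymptotic analysis is of the type used in [2]. Put $\alpha=(n-2)/2$, $S=S_\kappa$ and $X=-rU'/U$.

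*Subcritical growth.* Let $q\le p_S$, and take shells of heights $B\to\infty$. Rescale heights by $B$ and lengths by $\mu=B^{-(q-1)/2}$. A subsequence converges to a solution of $U''+U^q=0$, which has a zero, or to a Euclidean shell for $s^q$.

In the latter case, $r^{2/(q-1)}U$ solves the autonomous Emden–Fowler equation in $\log r$. Its energy is nondecreasing, and it is positive unless $q=p_S$ and the limit is regular. Orbits of positive energy reach zero. This proves $(C_\kappa)$ for $q<p_S$.

*Critical growth.* We need only consider sequences whose limit is the standard bubble. Put $a=1/B$, so that $\mu^{n-2}=a^2$. For $r\ge\mu$ the flux is at least $ca$. As in [15], let
$$\mathcal P=S^n\big(\tfrac12U'^2+F(U)-\tfrac\alpha2\kappa U^2\big)+\alpha S^{n-1}S'UU'.$$
Then $\mathcal P(r_0)\ge0$, with equality for regular shells. Also $\mathcal P'=S^{n-1}S'\,\mathcal H(U)$, where
$$\mathcal H(s)=\Big(\lambda-\frac{n(n-2)}4\kappa\Big)s^2+\sum_{i<m}\Big(\frac n{q_i+1}-\alpha\Big)a_is^{q_i+1}.$$

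If $m=1$ and $4\lambda\le n(n-2)\kappa$, regular shells have $\mathcal P\le0$. Since $\mathcal P>0$ at a zero, they are all positive, and $(C_\kappa)$ fails. For $n\ge4$ we now exclude this case.

We claim that, for a small fixed $\tau$ and up to the first zero,
$$U\le Car^{2-n}\quad\text{for }r\le\tau.\tag{4.2}$$
Convergence to the bubble gives this for $r\le L\mu$, with $L$ large and fixed, and $X(L\mu)$ is close to $2\alpha$. We argue by continuity, assuming (4.2) and $X>3\alpha/2$ on $[L\mu,r]$. Then $\mathcal P\ge-Cr^nU^2X^2$, for the following reasons.

- If $n=3$, then $\mathcal P\ge-Ca^2r$, and the flux is at least $ca$.
- If $n\ge4$ and $m=1$, then $\mathcal H\ge0$.
- If $n\ge4$ and $m\ge2$, then $\mathcal H(s)\ge cs^{q_{m-1}+1}-C\min\{s,1\}^2$, so
$$\mathcal P\ge ca^{p_S-q_{m-1}}-Ca^{n/(n-2)}\log B\ge\tfrac c2a^{p_S-q_{m-1}}.\tag{4.3}$$

The inequality $X>3\alpha/2$ gives $r^2U^{2/\alpha}\le C\mu/(Lr)$. Since
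$$\mathcal P=r^{n-2}U^2\Big[X\big(\tfrac12X-\alpha\big)+O\big(r^2(1+X^2)+r^2U^{2/\alpha}\big)\Big],$$
we get $X\ge2\alpha-C(r^2+\mu/(Lr))$. Integrating this closes the argument and proves (4.2).

If $(C_\kappa)$ fails, we may choose the shells positive on intervals of length tending to infinity. Then (4.1) and (4.2) give $\mathcal P(\tau)\le Ca^2$, and the flux bound gives $U\ge car^{2-n}$ on $[\mu,\tau]$. This is contradictory in three cases:

- For $n\ge4$ and $m\ge2$, use (4.3) and $p_S-q_{m-1}<2$.
- For $n\ge4$ and $m=1$, we have $\mathcal P(\tau)\ge ca^2\int_\mu^\tau r^{3-n}dr$, and the integral diverges as $B\to\infty$.
- For $n=3$ and $q_{m-1}>3$, we have $\mathcal P(\tau)\ge ca^{5-q_{m-1}}-Ca^2$.

It remains to treat $n=3$ with no exponent in $(3,5)$. The bubble is $B(1+B^4r^2/3)^{-1/2}$. For it, $\int r^2U^5=\sqrt3\,a$ and $\int r^2U^4=3\sqrt3\pi a^2/4$.

For regular shells, (4.2) gives $\mathcal P\le Ca^2$ up to $\tau$. At a zero $r\le\tau$ we have $\mathcal P\ge ca^2/r$, so their zeros stay away from the origin. For regular shells, and for shells positive on long intervals, (4.2) now gives at small fixed $r$
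$$-\frac{S^2U'}a=\sqrt3+O(r^2)+o(1),\qquad \frac{\mathcal P(r)-\mathcal P(r_0)}{a^2}=\frac{3\sqrt3\pi b}{16}+O(r)+o(1).$$
Along a subsequence, and up to the first zero, $U/a\to\sqrt3\,\zeta/S$, where $\zeta''=(\kappa-\lambda)\zeta$ and $\zeta(0)=1$. The limit of $\mathcal P/a^2$ is $-\frac32\zeta'(0)+O(r)$. Therefore
$$-\zeta'(0)\ge\sqrt3\pi b/8,$$
with equality for regular shells. The function $\zeta$ has a positive zero exactly when $\kappa-\lambda<\zeta'(0)^2$. Hence $(C_\kappa)$ holds exactly when $\kappa<\lambda+3\pi^2b^2/64$.

*Supercritical growth.* If $4\lambda>(n-1)^2\kappa$, solutions of (4.1) blow up within a bounded distance, so $(C_\kappa)$ holds.

Suppose that $4\lambda\le(n-1)^2\kappa$ and that $(C_\kappa)$ holds. Fix $\gamma\in(n/(q+1),\alpha)$ and $s_0\ge B_0$ with $nF\le\gamma sf$ on $[s_0,\infty)$. Define $V_t$ as in Section 3.1. As $t\to\infty$, $tV_t$ converges to a multiple of the positive Green function of $-\Delta-\lambda$ on the model ball of radius $R$. So $X$ is close to $2\alpha$ at a small fixed radius.

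While $V_t\le s_0$, we have $rX'=X(X-2\alpha)+O(r^2(1+X))$. Thus $X$ stays close to $2\alpha$ as $r$ decreases. Consequently $V_t$ reaches $s_0$ at a radius tending to $0$, with $X\to2\alpha$ there. By $(C_\kappa)$, $V_t$ is singular.

Near the origin, $crf(V_t)\le|V_t'|\le CV_t/r$, so $V_t\le Cr^{-2/(q-1)}$. Hence the quantity
$$S^n\big(\tfrac12V_t'^2+F(V_t)\big)+\gamma S^{n-1}S'V_tV_t'$$
vanishes at $r=0$. Its derivative is
$$S^{n-1}S'\big[(\gamma-\alpha)V_t'^2+nF(V_t)-\gamma V_tf(V_t)\big]+\gamma\kappa S^nV_tV_t',$$
which is nonpositive where $V_t\ge s_0$. This gives $X\le2\gamma+o(1)$ at height $s_0$, a contradiction. ∎
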